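# A short proof of the logarithmic price of anarchy for multi-channel reserve prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal, Perlroth and Zhao showed that channels setting reserve prices selfishly against autobidders lose a logarithmic factor in revenue. We derive their revenue guarantee, with a better constant, from one demand-curve inequality. Two small examples give tightness. The second replaces an example for budgeted bidders that does not work in the original model.

## 1. Previous results and what is new

Let $\eta_T$ be the ratio of the largest to the smallest cost-per-acquisition target. Let $\eta_B$ be the corresponding ratio of budget fractions, defined below. The main theorem of Aggarwal, Perlroth and Zhao [1, Theorems 2–5] concerns markets without publisher reserves. It says that every equilibrium of the channels earns at least the fraction

$$
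\frac{1-\varepsilon}{3+2\max\{1,\lceil\log_2\eta_T\rceil\}+2\max\{1,\lceil\log_2\eta_B\rceil\}} \tag{1}
$$

of the optimal liquid welfare. It also says that the price of anarchy is $\Theta(1/(\log\eta_T+\log\eta_B))$, with two channels sufficing for tightness. See [2, §6.2.2] for a survey. I know of no other proof. The hardness and publisher-reserve results of [1] are separate and are not treated here.

This paper proves both directions from the definitions.

- **A shorter proof of the guarantee.** The original uses four claims, two multi-part lemmas and two corollaries. It introduces bidder-specific reserves, splits each budget and an optimal allocation among the channels, and performs two dyadic bucketings. We need two elementary observations and one integral. The denominator in (1) improves to $4+\ln\eta_T+\ln\eta_B$.
- **A smaller example for targets.** It has $n+2$ bidders, where the original has more than $2^n$.
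- **A correct example for budgets.** The proof of this case is omitted in [1] as analogous, but the proposed instance has no logarithmic gap (Section 5). We give one that does.

The budget fraction and the two observations come from [1, Claims 1, 3 and 4], and we reprove the observations in full. The idea of using one bidder's losing bids to raise other bidders' prices is also from [1]. Integrating a demand curve is the standard equal-revenue calculation from pricing theory; see [3].

## 2. Model and theorem

We use the model of [1]. There are finitely many channels, items and bidders. Each item belongs to one channel. Bidder $j$ has values $v_{ji}\ge0$, chooses a multiplier $\alpha_j$, and bids $\alpha_jv_{ji}$ on item $i$. There are three types of bidder, and we give each bidder a *rate* $\theta_j$.

| Type | Constraint | Multiplier | Rate $\theta_j$ |
|---|---|---|---|
| quasi-linear (Q) | none | $\alpha_j=1$ | $1$ |
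| tCPA (T) | spend $\le T_j\times$ value received | $\alpha_j\ge T_j$ | the target $T_j$ |
| budgeted (B) | spend $\le B_j$ | $\alpha_j\ge0$ | the budget fraction $B_j/\sum_i v_{ji}$ |

Rates are positive and finite. The ratios of largest to smallest rate within types T and B are $\eta_T$ and $\eta_B$. An absent type has ratio 1.

**Bidding.** Channel $k$ posts a reserve $r_k\ge0$. On an item $i$ of that channel, bidder $j$ faces the reserve $r_kv_{ji}$, and its bid is *eligible* if it meets this reserve. Its *cost* $c_{ji}$ is the maximum of its reserve and the other bidders' eligible bids. It receives a share $x_{ji}\ge0$, where $\sum_jx_{ji}\le1$, and pays $c_{ji}x_{ji}$. A bid strictly above cost wins the whole item.

A *bidding equilibrium* satisfies four conditions.

- **(E1)** A bidder receives a positive share only if its bid is at least its cost.
- **(E2)** An item is fully sold if some bid on it exceeds that bidder's reserve.
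- **(E3)** All constraints hold.
- **(E4)** No tCPA or budgeted bidder can gain value within its constraint by keeping or raising its multiplier and choosing its shares of the items where its bid equals its cost.

As in [1], the game comes with one bidding equilibrium for each reserve vector $r$. Our bounds hold for every such selection. Write $\mathrm{Rev}(r)$ for the total revenue and $\mathrm{OPT}=\sup_{r\ge0}\mathrm{Rev}(r)$.

**Channels.** Each channel chooses from a finite set of permitted reserves and maximizes its own revenue. A *local equilibrium* is a mixed Nash equilibrium of this game. The price of anarchy, $\mathrm{PoA}$, is the infimum of $\mathbb E[\mathrm{Rev}]/\mathrm{OPT}$ over local equilibria.

The factor $1-\varepsilon$ in (1) presupposes fine enough reserves. We say that they have *precision* $\varepsilon\in(0,1)$ if each channel has a permitted reserve in $[(1-\varepsilon)t,t)$ for every $t$ between the smallest and largest rates.

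The optimal liquid welfare $\mathrm{Wel}^*$ is the maximum, over allocations, of

$$
\sum_{j\text{ budgeted}}\min\Big\{B_j,\sum_i v_{ji}x_{ji}\Big\}
+\sum_{j\text{ not budgeted}}\theta_j\sum_i v_{ji}x_{ji}.
$$

> **Theorem.**
>
> **(a)** With precision $\varepsilon$, the expected revenue $R$ of every local equilibrium satisfies
> $$R\ \ge\ \frac{1-\varepsilon}{4+\ln\eta_T+\ln\eta_B}\,\max\{\mathrm{Wel}^*,\mathrm{OPT}\}.$$
>
> **(b)** For every $n\ge1$ there are two-channel instances $\mathcal A_n$ and $\mathcal B_n$ such that, for any finite sets of permitted reserves containing 1:
>
> - $\mathcal A_n$ has $\eta_T=2^{n-1}$, $\eta_B=1$ and $\mathrm{PoA}\le 3/(n+1)$;
> - $\mathcal B_n$ has $\eta_T=1$, $\eta_B=2^{n+2}$ and $\mathrm{PoA}\le 8/n$.

Part (a) implies (1), since $2\max\{1,\lceil\log_2x\rceil\}\ge1+\ln x$.

For fixed $\varepsilon$ and all $x,y\ge1$, the worst price of anarchy subject to $\eta_T\le x$ and $\eta_B\le y$ is therefore

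$$\Theta\left(\frac1{1+\ln x+\ln y}\right).$$

For the upper bound, use $\mathcal A_n$ if $x\ge y$ and $\mathcal B_n$ otherwise, with the largest admissible $n$. If $x,y<8$, use $\mathrm{PoA}\le1$.

## 3. The revenue guarantee

The following two observations hold in every bidding equilibrium.

**Lemma 1.** *A budgeted bidder spends its whole budget or wins all of every item it values.*

*Proof.* Suppose $j$ does neither. Among the items it values but does not wholly win, choose $i$ minimizing $\lambda=c_{ji}/v_{ji}$. Then $\lambda\ge\alpha_j$. At multiplier $\lambda$, its bid exceeds its cost only on items it already wholly wins. It can therefore keep all its shares and add a little of $i$ within its budget, contradicting (E4). ∎

**Lemma 2.** *If $r_k<\theta_j$, every item $i$ of channel $k$ earns at least $r_kv_{ji}$.*

*Proof.* Assume $v_{ji}>0$. If $\alpha_j>r_k$, the item is fully sold by (E2). Every buyer's cost is at least $r_kv_{ji}$: for $j$ because of its reserve, and for the others because of $j$'s bid.

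Otherwise $\alpha_j<\theta_j$, so $j$ is budgeted and spends at most $\alpha_j\sum_{i'}v_{ji'}<B_j$. By Lemma 1 it buys all of $i$, paying at least its reserve. ∎

**Proof of (a).** For each type $G\in\{Q,T,B\}$ put

$$W_G=\sum_i\max_{j\in G}\theta_jv_{ji},$$

with $W_G=0$ for an absent type. Fix a type that is present, and let $a$ and $b$ be its smallest and largest rates. Let $j(i)$ attain the maximum for item $i$, and define the demand curve

$$D(t)=\sum_{i:\ \theta_{j(i)}\ge t}v_{j(i),i}.$$

Given $t\in[a,b]$, any channel can deviate to a reserve in $[(1-\varepsilon)t,t)$. By Lemma 2, each of its items counted in $D(t)$ then earns at least $(1-\varepsilon)t\,v_{j(i),i}$, whatever the other channels do. No channel gains by deviating, so summing over channels gives

$$R\ge(1-\varepsilon)\,t\,D(t).$$

Hence

$$
W_G=aD(a)+\int_a^bD(t)\,dt\ \le\ \frac{R}{1-\varepsilon}\Big(1+\ln\frac ba\Big). \tag{2}
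$$

At any reserve vector, Lemma 1 says that a budgeted bidder either pays $B_j$ or satisfies $B_j=\sum_i\theta_jv_{ji}x_{ji}$. Budgets of the first kind total at most the revenue. Those of the second kind total at most $W_B$, because $\sum_jx_{ji}\le1$. Taking expectations gives $\sum_jB_j\le R+W_B$.

Finally, a budgeted bidder contributes at most $B_j$ to either liquid welfare or revenue. Any other bidder contributes at most $\theta_j\sum_iv_{ji}x_{ji}$ to either. By (2),

$$
\begin{aligned}
\max\{\mathrm{Wel}^*,\mathrm{OPT}\}
&\le W_Q+W_T+\sum_jB_j\\
&\le R+W_Q+W_T+W_B
\ \le\ \frac{4+\ln\eta_T+\ln\eta_B}{1-\varepsilon}\,R. \qquad\blacksquare
\end{aligned}
$$

Only fixed deviations were used, so (a) also holds for coarse correlated equilibria.

## 4. Tightness

All values not mentioned below are zero. The appendix checks that both instances have a bidding equilibrium at every reserve vector.

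### 4.1 Targets: the instance $\mathcal A_n$

Channel 1 owns items $0,\dots,n$. Bidder $s$ values item $s$ at $2^{-s}$ and has rate $2^s$. Bidder 0 is quasi-linear and bidders $1,\dots,n$ are tCPA. Each therefore bids at least 1 on its item.

Channel 2 owns one item $*$. Put $\delta=2^{-n}$. A bidder $Z$ with budget $\delta$ values $*$ at 1 and every other item at $\delta$.

**Coordinated revenue.** At $r=(0,0)$, item $*$ is free for $Z$. By Lemma 1, $Z$ holds a share of some item of channel 1, so it bids at least 1 there. Its bid is the same on all items of channel 1. Each thus has two bids of at least 1 and earns at least 1. Hence $\mathrm{OPT}\ge n+1$.

**A bad equilibrium.** Let $r_2=1$. Then $\alpha_Z\le1$, since otherwise $Z$ would buy all of $*$ and overspend. So $Z$ gets nothing from channel 1: it is ineligible if $r_1>1$, and is outbid by eligible bidders if $r_1\le1$. By Lemma 1 it pays $\delta$ to channel 2, which is the most that channel can ever earn. Thus $r_2=1$ and any best response $r_1$ form a local equilibrium.

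Put $\rho=\max\{1,r_1\}$. Bidder $s$ buys its item only if $\rho\le2^s$, and then pays at most

$$\max\{r_12^{-s},\delta\}\le\rho2^{-s}\le1.$$

The terms $\rho2^{-s}$ that are at most 1 sum to less than 2. Total revenue is below 3, so $\mathrm{PoA}\le3/(n+1)$. ∎

### 4.2 Budgets: the instance $\mathcal B_n$

A high reserve can extract entire budgets. To deter it, we arrange that raising one channel's reserve also raises prices in the other channel, which then collects the money.

For each $v\in\{2^{-1},\dots,2^{-n}\}$, make a separate block of four items and three budgeted bidders, with these values.

| Bidder | Budget | Item 1 (channel 1) | Item 2 (channel 2) | Item 3 (channel 1) | Item 4 (channel 2) |
|---|---|---|---|---|---|
| $L$ | $v/2$ | $v$ | $v$ | 0 | 0 |
| $M$ | $2$ | 0 | $v$ | $v$ | 0 |
| $N$ | $v/2$ | 0 | 0 | $v$ | $v$ |

The rates are $1/4$ and $1/v$, so $\eta_B=2^{n+2}$. Let $S<1$ be the sum of $v$ over the blocks.

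Each channel also owns an *anchor* item, valued at 6 by a separate tCPA bidder with target 1. By (E3) and (E4), the anchor of channel $k$ earns $6r_k$ if $r_k\le1$ and nothing otherwise.

**Coordinated revenue.** At $r=(0,0)$, item 1 is free for $L$, so by Lemma 1, $L$ holds part of item 2. By Lemma 1 again, $M$ spends 2. Hence $\mathrm{OPT}\ge2n$.

**A bad equilibrium.** We show that $(1,1)$ is a local equilibrium. By symmetry it suffices to fix $r_2=1$ and vary $r_1$.

We have $\alpha_N\le1$, since otherwise $N$ would buy all of item 4 and overspend. Hence item 3 earns at most $\max\{r_1,1\}\,v$. Item 1 earns at most $L$'s budget, $v/2$.

*Case $r_1\le1$.* These bounds give channel 1 at most $6+3S/2$. This is attained at $r_1=1$. Indeed, then $\alpha_L\le1$ as well, so items 2 and 3 each cost $M$ exactly $v$. Since $2v<2$, Lemma 1 gives both items to $M$. It then forces $L$ to spend its budget on item 1.

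*Case $r_1>1$.* The anchor earns nothing, and $N$ is ineligible on item 3. Consider a block in which item 3 earns something. Then $\alpha_M\ge r_1$, so items 1 and 2 both cost $L$ at least $r_1v$. By Lemma 1, $L$ holds part of one of them, so $\alpha_L\ge r_1$.

Item 2 now has two bids of at least $r_1v$, both above its reserve $v$. It therefore earns at least $r_1v$, paid by $L$ and $M$. This forces

$$r_1v\le2+v/2<3.$$

The terms $r_1v$ below 3 form a geometric sequence with sum less than 6. So channel 1 earns less than $6+S/2$.

Thus $(1,1)$ is a local equilibrium. Its revenue is $12+3S<15$, so $\mathrm{PoA}<15/(2n)<8/n$. This proves (b). ∎

## 5. Two remarks on the original argument

These remarks refer to the arXiv version of [1].

**The budgeted example.** The instance in [1, Appendix C] has $2^{n-\ell}$ bidders with budget $2^\ell$, for $\ell=1,\dots,n$. Each values a single item at 1, and all these items belong to one channel. The remaining bidders can pay at most 3 in total.

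Let that channel post a reserve in $[(1-\varepsilon)2^n,2^n)$. By Lemma 1, each of these single-item bidders pays at least a $1-\varepsilon$ fraction of its budget. Hence that instance has

$$\mathrm{PoA}\ge(1-\varepsilon)\frac{n2^n}{n2^n+3},$$

and a new example is needed. The same objection applies to the budgeted half of the single-channel example in [1, Proposition 3]. Its tCPA half is correct, and also follows by deleting $Z$ and channel 2 from $\mathcal A_n$.

**The benchmark.** In [1], the lower bound on the price of anarchy is deduced using $\mathrm{OPT}\le\mathrm{Wel}^*$. This inequality can fail: take one item of value 1, one bidder with budget 2, and reserve 2. Part (a) avoids it by bounding both benchmarks at once.

## Appendix: the two instances are well defined

Existence of bidding equilibria is asserted in [1, Proposition 2], but it is not automatic. Take one item with reserve 2 and two bidders with budget 1, valuing it at 2 and 1. By Lemma 1 both hold shares, so both bid at least 4. By (E2) the item then earns at least 4, which exceeds their combined budgets. Existence is thus a standing hypothesis of the model, and we verify it for our instances.

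Given (E1), a bidder that exhausts its budget satisfies (E4). Indeed, its multiplier is positive, and any deviation $x'$ allowed in (E4) has $(c_{ji}-\alpha_jv_{ji})(x'_{ji}-x_{ji})\ge0$ for every $i$. Summing shows that extra value requires extra spending.

**Instance $\mathcal A_n$.** Set $\alpha_s=2^s$. Item 0 costs $Z$ an amount $c\ge\delta$, where $c=1$ if $r_1\le1$ and $c=r_1\delta$ otherwise. No item of channel 1 costs $Z$ less.

Let $Z$ exhaust its budget on items $*$ and $0$, in increasing order of cost per unit value. Let $\alpha_Z$ be that ratio for the last item it buys. Then $Z$ bids at most $c$ in channel 1, and holds all of $*$ if $\alpha_Z>r_2$.

If $r_1\le2^s$, give the rest of item $s$ to bidder $s$. Here $c\le1$, so its cost is at most its bid of 1. For $s\ge1$ it receives the whole item within its target. If $r_1>2^s$, no bid on item $s$ exceeds its reserve, and a tCPA bidder $s$ cannot afford any share. So (E1)–(E4) hold.

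**Instance $\mathcal B_n$.** Each anchor bidder uses multiplier 1 and takes its item exactly when $r_k\le1$. For the blocks we use the existence theorem of Conitzer, Kroer, Sodomka and Stier-Moses [4]:

> In every finite market with nonnegative values and positive budgets, there are multipliers in $[0,1]$ and a fractional allocation with the following properties. Items go only to highest bidders, at the second-highest bid. Every item with a positive bid is fully sold. No budget is exceeded, and every bidder with money left has multiplier 1.

Apply this to a block with its values multiplied by $\Lambda>\max\{r_1,r_2,3/v\}$. As in [5, Appendix C], add a dummy bidder that values each item at its reserve $r_kv$ and has a budget exceeding the sum of these values. The dummy bids exactly the reserves. Discard its shares, restore the original values, and multiply the other multipliers by $\Lambda$. All bidders who value an item face the same reserve, so (E1)–(E3) hold.

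A bidder with money left bids $\Lambda v$. If it missed part of an item it values, another bidder of the block would also bid $\Lambda v$ there. The item would then earn $\Lambda v>3$, more than all the block's budgets together. So such a bidder wins everything it values, and (E4) holds. ∎
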